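# Distances and geodesics in horospherical products of several hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate distances in the horospherical product of any finite number of Gromov hyperbolic spaces, which need not be proper or Busemann. The main term is the length of a shortest tour through half-spaces in a normed space. We determine the optimal order of the error for every absolute norm on the product. It is bounded for the $\ell^s$ norms with $s<\infty$, but it can be logarithmic once there are three factors. As an application, we classify up to rough similarity all left-invariant Riemannian distances on higher-rank Sol-type groups, which was known for split metrics. We also describe geodesic segments and a sublinear visual boundary.

## 1 Introduction

Let $X_1,\dots,X_n$ be Gromov hyperbolic spaces, each with a *height* $h_i$, the opposite of a Busemann function. We assume that every point lies on a vertical geodesic line (Definition 2.1). Let $E\subset\mathbb R^n$ be a linear subspace on which no coordinate vanishes identically. The *horospherical product* of the $X_i$ over $E$ is
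$$Z=\{p\in X_1\times\dots\times X_n : h(p)\in E\},\qquad h(p)=(h_1(p_1),\dots,h_n(p_n)).$$
The standard choice is $E_0=\{v:\sum v_i=0\}$, which for $n=2$ gives the usual product $X_1\bowtie X_2$. Products of trees lead to the Diestel–Leader graphs of [BNW], and products of Heintze groups are solvable Lie groups of Sol type. Random walks on products of several hyperbolic spaces are studied in [FT].

For two proper, geodesically complete, hyperbolic Busemann spaces, Ferragut [Fer] proved that the path metrics given by a large class of norms on $\mathbb R^2$ all satisfy
$$d(p,q)=d_1(p_1,q_1)+d_2(p_2,q_2)-|h_1(p_1)-h_1(q_1)|+O(1).\tag{1}$$
From this he deduced the shape of geodesics and the visual boundary. Le Donne, Pallier and Xie [LDPX] showed that all left-invariant Riemannian distances on a Sol-type group of rank one are roughly similar.

For more factors we know of two such results. Stein and Taback [ST] computed the graph distance in products of regular trees. Levitin [Lev] treated higher-rank Sol-type groups with a *split* Riemannian metric, meaning that the orthogonal complement of the nilpotent part is a subalgebra. He showed that the distance is given, up to a constant, by shortest paths visiting certain half-spaces. Split metrics form a set of positive codimension.

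Our main term is adapted from Levitin's. For $p,q\in Z$ put
$$H_i(p,q)=\tfrac12\big(h_i(p_i)+h_i(q_i)+d_i(p_i,q_i)\big).$$
Given a norm $\|\cdot\|$ on $E$, let $\rho(p,q)$ be the least length of a path in $E$ from $h(p)$ to $h(q)$ that meets each half-space $\{v_i\ge H_i(p,q)\}$. The error will be expressed through the length of a single detour,
$$D_i(u,t)=\min\{\|z\|+\|u-z\| : z\in E,\ z_i\ge t\}.$$

Let $N$ be an *absolute* norm on $\mathbb R^n$, that is, one depending only on the absolute values of the coordinates. Let $d_N$ be the path metric on $Z$ induced by $N(d_1,\dots,d_n)$, and take $\|\cdot\|=N|_E$. Write $u[i,r]$ for the vector $u$ with its $i$-th coordinate replaced by $r$, and set
$$\Phi_N(R)=\sup\big\{D_i(u,\log(1+r))-N(u[i,r])\big\}.$$
The supremum is over all $i$, $u\in E$ and $r$ with $0\le u_i\le r$ and $N(u[i,r])\le R$. This nonnegative, nondecreasing function depends only on $E$ and $N$.

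**Theorem A.** *There is a constant $M$ such that for all $p,q\in Z$,*
$$-M\ \le\ \rho(p,q)-d_N(p,q)\ \le\ M\big(1+\Phi_N(d_N(p,q))\big).$$
*This is optimal for every $E$ and $N$: if all the $X_i$ are hyperbolic planes, then for every $R\geq 0$,*
$$\sup\{\rho(p,q)-d_N(p,q): d_N(p,q)\le R\}\ \ge\ \Phi_N(R)-M.$$

Thus $d_N=\rho+O(1)$ holds for every choice of factors if and only if $\Phi_N$ is bounded.

**Corollary B.** *We always have $\Phi_N(R)=O(\log(2+R))$. Moreover:*

1. *$\Phi_N$ is bounded if $\dim E=1$.*
2. *$\Phi_N$ is bounded for every $E$ if $N=\ell^s$ with $1\le s<\infty$.*
3. *For $E=E_0$ and $N=\ell^\infty$, the function $\Phi_N$ is bounded if $n$ is even, and has order $\log R$ if $n$ is odd.*

For $n=3$, the norms $\ell^\infty$ and $\frac12\ell^1$ agree on $E_0$, so they define the same $\rho$. Nevertheless, on the product of three hyperbolic planes their path metrics differ by an unbounded amount. This cannot happen with two factors.

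For many norms on $E$ the formula does not require a product structure on the metric. A length metric on $Z$ is *admissible* for $\|\cdot\|$ if it is quasi-isometric to $\max_i d_i$ and, up to additive constants, $h$ is $1$-Lipschitz and is isometric on products of vertical geodesics (Definition 3.1). We call $\|\cdot\|$ *flexible* if
$$\sup\{D_i(u,\log(1+T))-T : 1\le i\le n,\ u_i\ge0,\ \|u\|\le T\}<\infty .$$
All *power-smooth* norms (Section 2.2) are flexible, in particular all Euclidean ones.

**Theorem C.** *If $d$ is admissible for a flexible norm, then $|d-\rho|$ is bounded. If a norm is not flexible, the product of hyperbolic planes carries an admissible distance for which $|d-\rho|$ is unbounded.*

This contains (1), without the properness and Busemann assumptions. It also allows us to remove the splitting hypothesis from [Lev].

**Theorem D.** *Let $G=(U_1\times\dots\times U_n)\rtimes E$ be a Sol-type group of any rank. Let $d$ be a left-invariant Finsler distance whose quotient norm $\|\cdot\|$ on $E$ is power-smooth, for instance any left-invariant Riemannian distance. Then $d$ is admissible and $|d-\rho|$ is bounded.*

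*If $d'$ is another such distance and $\|\cdot\|'\le\lambda\|\cdot\|$, then $d'\le\lambda d+O(1)$. The difference $d-d'$ is bounded if and only if the two quotient norms are equal.*

In particular, the left-invariant Riemannian distances on $G$, up to rough similarity through the identity map, are parametrised by $SL_k(\mathbb R)/SO_k(\mathbb R)$, where $k=\dim E$.

In [Fer], a geodesic segment follows three vertical geodesics. Here is the counterpart for $n$ factors.

**Theorem E.** *Let $d$ be admissible for a power-smooth norm. There is $M$ such that every geodesic segment $\gamma$ is a union of at most $n+1$ arcs, on each of which*
$$\Big|\,\|h(\gamma(t))-h(\gamma(s))\|-|t-s|\,\Big|\le M .$$

Finally, let $\partial_oZ$ be the set of geodesic rays starting at $o$, where $\gamma$ and $\gamma'$ are identified if $d(\gamma(t),\gamma'(t))/t\to0$. Example 5.4 explains why we use this relation in higher rank. Let $a_i\in\partial X_i$ be the centre of the Busemann function.

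**Theorem F.** *Assume that the $X_i$ and $(Z,d)$ are proper, and that $d$ is admissible for a power-smooth, strictly convex norm. For every $o\in Z$ there is a natural bijection*
$$\partial_oZ\ \cong\ \bigsqcup_{v\in E,\ \|v\|=1}\ \ \prod_{i\,:\,v_i<0}\big(\partial X_i\setminus\{a_i\}\big).$$

For $X_1\bowtie X_2$ this is the set found in [Fer].

### Framework

- Section 2 collects the facts we need on hyperbolic spaces and on norms.
- Section 3 defines admissible distances and presents the examples.
- Section 4 proves Theorems A, C and D and Corollary B. As in Levitin's curve surgery, we modify the height path of a curve until it meets all the half-spaces. The new tool is Proposition 4.3, which reduces this to $n$ independent detours. Non-split metrics require a second tool, Lemma 4.6.
- Section 5 proves Theorems E and F.

The letter $M$ denotes a constant that may change from line to line. It depends on the spaces, norms and distances, but never on the points or paths considered.

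## 2 Context

### 2.1 Heights and vertical geodesics

We refer to [BH, III.H] for Gromov hyperbolic spaces.

**Definition 2.1.** A *hyperbolic space with height* is a geodesic Gromov hyperbolic space $X$, with a point $a\in\partial X$ and a $1$-Lipschitz function $h:X\to\mathbb R$, such that:

1. for some geodesic ray $c$ towards $a$, the function $h$ is at bounded distance from $x\mapsto\lim_{t\to\infty}\big(t-d(x,c(t))\big)$;
2. every point lies on a *vertical geodesic*, that is, an isometric embedding $V:\mathbb R\to X$ with $h(V(t))=t$.

The spaces of [Fer] satisfy this definition, by [Fer, Section 2.3].

Put $H(x,y)=\frac12(h(x)+h(y)+d(x,y))$. Since $h$ is $1$-Lipschitz,
$$\max(h(x),h(y))\le H(x,y)\le h(x)+d(x,y).\tag{2}$$
Equality holds on the left when $x$ and $y$ lie on one vertical geodesic. Up to a bounded error, $H(x,y)$ is the limit of $t-(x|y)_{c(t)}$, where $(x|y)_{c(t)}$ is the Gromov product. Hyperbolicity therefore gives $\delta\ge1$ such that
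$$H(x,z)\le\max(H(x,y),H(y,z))+\delta\qquad\text{for all }x,y,z.\tag{3}$$

**Lemma 2.2.** *Let $V$ and $W$ be vertical geodesics through $x$ and $y$ respectively.*

1. *If $t\ge H(x,y)$, then $d(V(t),W(t))\le4\delta$.*
2. *If $H(x,y)\le h(x)+C$, then $d(x,W(h(x)))\le2(C+\delta)$.*

*Proof.* Two points $x',y'$ of the same height $t$ satisfy $d(x',y')=2(H(x',y')-t)$. For the first point, apply (3) twice along $V(t),x,y,W(t)$. For the second, apply (3) to $x,y,W(h(x))$, and note that $H(y,W(h(x)))\le H(x,y)$ by (2). ∎

The next lemma is Frink's chain argument [Fri]. Put $\kappa=\frac{\log2}{2\delta}$.

**Lemma 2.3.** *Let $m\ge1$, and let $x_0,\dots,x_m\in X$ satisfy $d(x_{k-1},x_k)\le B$ for all $k$. Then*
$$e^{\kappa H(x_0,x_m)}\le2e^{\kappa B}\sum_{k=0}^{m-1}e^{\kappa h(x_k)}.$$

*Proof.* Let $Q=e^{\kappa H}$ and $S=\sum_{k=1}^mQ(x_{k-1},x_k)$. By (2) it suffices to show $Q(x_0,x_m)\le2S$, which we do by induction on $m$.

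Let $k$ be the first index at which the partial sum exceeds $S/2$. The subchains $x_0,\dots,x_{k-1}$ and $x_k,\dots,x_m$ each have sum at most $S/2$. Hence $Q(x_0,x_{k-1})$ and $Q(x_k,x_m)$ are at most $S$. This follows from the induction hypothesis, or from (2) if the subchain is a single point. We also have $Q(x_{k-1},x_k)\le S$. Applying (3) twice gives $Q(x_0,x_m)\le e^{2\kappa\delta}S=2S$. ∎

### 2.2 Norms

An absolute norm on $\mathbb R^n$ is nondecreasing in the absolute value of each coordinate, by convexity.

A norm is *power-smooth* if there are $\alpha\in(0,1]$ and $C$ such that
$$\|x+y\|+\|x-y\|\le2\|x\|+C\,\frac{\|y\|^{1+\alpha}}{\|x\|^{\alpha}}\qquad(x\ne0).\tag{4}$$
Euclidean norms, and so all norms on a line, satisfy (4) with $\alpha=1$. For $1<s<\infty$, the $\ell^s$ norm satisfies (4) with $\alpha=\min(s,2)-1$ [LT, Section 1.e]. The property passes to subspaces.

The function $t\mapsto\|tx+y\|+\|tx-y\|$ is even and convex, hence nondecreasing for $t\ge0$. So (4) implies
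$$\|\tfrac u2+y\|+\|\tfrac u2-y\|\le T+2C\,\frac{\|y\|^{1+\alpha}}{T^{\alpha}}\qquad\text{whenever }\|u\|\le T,\ T>0.\tag{5}$$

## 3 Horospherical products

### 3.1 Definitions

From now on $X_1,\dots,X_n$ are hyperbolic spaces with height, with a common constant $\delta$. We take $E$, $Z$ and $\rho$ as in the introduction and write $d_{\max}(p,q)=\max_id_i(p_i,q_i)$. For each $i$ we fix a vector $\omega^i\in E$ with $\omega^i_i=1$. Subscripts on vectors denote coordinates.

A *flat* is a map $F:E\to Z$ of the form $F(v)=(V_1(v_1),\dots,V_n(v_n))$, where the $V_i$ are vertical geodesics. We use the same word for its image.

**Definition 3.1.** A length metric $d$ on $Z$ is *admissible* for the norm $\|\cdot\|$ on $E$ if there is $C_0\ge1$ such that:

- (A1) $d\le C_0d_{\max}+C_0$ and $d_{\max}\le C_0d+C_0$;
- (A2) $\|h(p)-h(q)\|\le d(p,q)+C_0$ for all $p,q$;
- (A3) $d(p,q)\le\|h(p)-h(q)\|+C_0$ whenever $p$ and $q$ lie in a common flat.

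We write $l$ for length, and $l_N$ for length with respect to $N(d_1,\dots,d_n)$. For a path $\gamma=(\gamma_i)$, apply the triangle inequality for $N$ to finer and finer subdivisions. This gives
$$N(l(\gamma_1),\dots,l(\gamma_n))\le l_N(\gamma).\tag{6}$$

**Lemma 3.2.** *For an absolute norm $N$, the distance $d_N$ is bi-Lipschitz to $d_{\max}$ and admissible for $N|_E$.*

*Proof.* We have $d_N\ge N(d_1,\dots,d_n)$, which gives (A2) and $d_{\max}\le Md_N$. Flats preserve the length of paths, which gives (A3).

It remains to prove $d_N\le Md_{\max}$. Moving $p$ in a flat to height $h(q)$ costs at most $Md_{\max}(p,q)$, and at most doubles each $d_i(p_i,q_i)$. So we may assume $h(p)=h(q)$.

Let $c$ be a geodesic from $p_i$ to $q_i$. Move the $i$-th coordinate along $c$, and move the others along fixed vertical geodesics so that the height is $h(p)+(h_i(c(t))-h_i(p_i))\omega^i$. This path lies in $Z$ and has length at most $N(\omega^i)d_i(p_i,q_i)$. It replaces $p_i$ by $q_i$ and returns the other coordinates to their initial values. Do this for $i=1,\dots,n$. ∎

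### 3.2 Examples

**Two factors.** Let $n=2$, $E=E_0$ and $\|(1,-1)\|=1$. The distances of [Fer] are admissible in our sense, by [Fer, Section 3.1]. In the coordinate $v_1$, a tour must reach both ends of $[-H_2,H_1]$, and this interval contains its endpoints. Hence
$$\rho(p,q)=2(H_1+H_2)-|h_1(p_1)-h_1(q_1)|,$$
which is the main term of (1).

**Sol-type groups.** Let $U_i$ be a simply connected nilpotent Lie group, possibly trivial. Let $A_i$ be a derivation of its Lie algebra whose eigenvalues have positive real parts. We write $e^{tA_i}$ also for the corresponding automorphism of $U_i$.

Give $X_i=U_i\rtimes_{A_i}\mathbb R$ a left-invariant Riemannian metric for which the generator of $\mathbb R$ is a unit vector orthogonal to $U_i$. For nontrivial $U_i$, some left-invariant metric on $X_i$ is negatively curved [Hei], so $X_i$ is hyperbolic. Put $h_i(x,t)=t$. The vertical geodesics are the curves $t\mapsto(x,t)$. Any two of them converge as $t\to+\infty$, so $-h_i$ is a Busemann function.

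The product $Z$ is then the Lie subgroup
$$G=(U_1\times\dots\times U_n)\rtimes E\ \subset\ X_1\times\dots\times X_n,$$
where $v\in E$ acts on $U_i$ by $e^{v_iA_i}$. Its flats are the left cosets of $E$. These are the Sol-type groups of [Lev], with nonzero roots $v\mapsto v_i$. If the given roots do not separate points, one adds further linear forms with trivial $U_i$.

The distance $d_{\ell^2}$ on $G$ is left-invariant and Riemannian. By Lemma 3.2, every left-invariant Finsler distance therefore satisfies (A1). If it comes from a norm $|\cdot|$ on the Lie algebra, it also satisfies (A2) for the *quotient norm* $\|v\|=\min_\xi|(\xi,v)|$. Condition (A3) is the subject of Section 4.5.

**Hyperbolic planes.** For $U_i=\mathbb R$ and $A_i=1$ we get the plane with metric $e^{-2t}dx^2+dt^2$. In the upper half-plane, $2\sinh(d(P,P')/2)=|P-P'|/\sqrt{\operatorname{Im}P\operatorname{Im}P'}$. It follows that
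$$e^{H((x,t),(x',t'))}\ge|x-x'|.\tag{7}$$

## 4 Estimates on lengths

### 4.1 Detours in the space of heights

The function $D_i(u,t)$ is positively homogeneous in $(u,t)$, and equals $\|u\|$ for $t\le\max(0,u_i)$. In the variable $t$ it is nondecreasing, and it is $2\|\omega^i\|$-Lipschitz, as one sees by adding a multiple of $\omega^i$ to $z$. For $K\ge1$ and $r\geq 0$ we have $2+r\le2K(1+r/K)$. Therefore
$$D_i\big(u,K\log(2+r)\big)\le K\,D_i\big(\tfrac uK,\log(1+\tfrac rK)\big)+2\|\omega^i\|K\log(2K).\tag{8}$$

**Lemma 4.1.** *A norm on $E$ is flexible in each of the following cases:*

1. *it is power-smooth;*
2. *its unit ball is a polytope, none of whose vertices has a zero coordinate.*

*Proof.* Let $u_i\ge0$ and $\|u\|\le T$, with $T>0$.

In the first case take $z=u/2+\log(1+T)\omega^i$ and apply (5). The function $(\log(1+T))^{1+\alpha}/T^\alpha$ is bounded on $(0,\infty)$.

In the second case, let $c>0$ be the least absolute value of a coordinate of a vertex. Write $u=\sum c_kv^k$, where the $v^k$ are vertices, $c_k\ge0$ and $\sum c_k=T$. Let $z$ be the sum of the terms with $v^k_i>0$. Then $\|z\|+\|u-z\|\le T$ and $2z_i=u_i+\sum c_k|v^k_i|\ge cT$. Hence
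$$D_i(u,\log(1+T))\le T+2\|\omega^i\|\max\big(0,\log(1+T)-cT/2\big)\le T+M.\qquad∎$$

*Proof of Corollary B.* Let $0\le u_i\le r$ and $T=N(u[i,r])$. Then $\|u\|\le T$ and $r\le MT$. The inequality $D_i(u,t)\le\|u\|+2\|\omega^i\|t$, valid for $t\geq 0$, gives the logarithmic bound.

Since $\log(1+r)\le\log(1+T)+M$, the function $\Phi_N$ is bounded whenever $N|_E$ is flexible. This covers $\dim E=1$, and $N=\ell^s$ for $1<s<\infty$.

For $N=\ell^1$ put $b=r-u_i$. Then $T=\|u\|+b$ and $\log(1+r)\le u_i+\log(1+b)$. Thus
$$D_i(u,\log(1+r))-T\le2\|\omega^i\|\log(1+b)-b\le M.$$

Now let $N=\ell^\infty$ and $E=E_0$. A vertex of the unit ball of $E_0$ has at least $n-1$ coordinates equal to $\pm1$. If $n$ is even, the remaining coordinate is an odd integer, so Lemma 4.1 applies.

If $n=2m+1$, take $i=1$, $r=R$ and $u=R(0,1,\dots,1,-1,\dots,-1)$, so that $T=R$. Let $z\in E_0$. The $m$ indices with $u_j=R$ satisfy $z_j\ge R-\|u-z\|$, and the $m$ indices with $u_j=-R$ satisfy $z_j\ge-\|z\|$. Summing all coordinates gives $\|z\|+\|u-z\|\ge R+z_1/m$. Hence $\Phi_N(R)\ge\frac1m\log(1+R)$. ∎

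### 4.2 Heights along a path

A path from $p$ to $q$ may stay well below the height $H_i(p,q)$ in the $i$-th factor. We show that it must then come near its highest level at two moments far apart. These moments can be chosen so that different factors do not interfere. The selection uses a discrete form of the moving-knife procedure [DS].

**Lemma 4.2.** *Let $S_1,\dots,S_n\subset[0,L]$ be nonempty finite sets. There are $s_i\le t_i$ in $S_i$ such that $[s_i,t_i]$ contains at least $|S_i|/n$ points of $S_i$ and, after renumbering the sets,*
$$s_1\le t_1\le s_2\le t_2\le\dots\le s_n\le t_n.\tag{9}$$

*Proof.* Put $c_j=\lceil|S_j|/n\rceil$ and start with $\tau=0$. At each stage, every index $j$ not yet chosen marks the $c_j$-th element of $S_j\cap[\tau,L]$. Choose an index $i$ whose mark is earliest. Let $s_i=\min(S_i\cap[\tau,L])$, let $t_i$ be its mark, and replace $\tau$ by $t_i$.

A remaining set $S_j$ loses only points lying strictly before its own mark, so it loses at most $c_j-1$ points per stage. Since $|S_j|\ge(n-1)(c_j-1)+c_j$, the marks exist at all $n$ stages. ∎

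**Proposition 4.3.** *For every $B$ there is $K\ge2$, depending only on $n$, $\delta$ and $B$, with the following property. Let $\gamma:[0,L]\to Z$ join $p$ to $q$, and let $\sigma=h\circ\gamma$. For each $i$, let*
$$0=\tau^i_0<\dots<\tau^i_{m_i-1}\le\tau^i_{m_i}=L$$
*be a subdivision whose consecutive points have images under $\gamma_i$ at distance at most $B$.*

*Then there are $s_i\le t_i$ among $\tau^i_0,\dots,\tau^i_{m_i-1}$ such that (9) holds after renumbering the factors, and*
$$\min(\sigma_i(s_i),\sigma_i(t_i))\ge H_i(p,q)-K\log(2+k_i).\tag{10}$$
*Here $k_i$ is the number of steps of the $i$-th subdivision between $s_i$ and $t_i$.*

*Proof.* Choose $K_0\ge2$ with $2e^{\kappa B}\sum_{r\ge1}(1+r)^{-\kappa K_0}<1$. Fix $i$, and list the numbers $\sigma_i(\tau^i_k)$, for $k<m_i$, in nonincreasing order. If the $r$-th were smaller than $H_i(p,q)-K_0\log(1+r)$ for every $r$, Lemma 2.3 would be contradicted. So there are $r_i\ge1$ and a set $S_i$ of $r_i$ of these times on which
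$$\sigma_i\ge H_i(p,q)-K_0\log(1+r_i).$$
Apply Lemma 4.2 to the sets $S_i$. Then $1+k_i\ge r_i/n$, so $1+r_i\le1+n(1+k_i)\le(2+k_i)^n$. Take $K=nK_0$. ∎

In this situation we put $t_0=0$, $s_{n+1}=L$ and
$$g^j=\sigma(s_{j+1})-\sigma(t_j)\quad(0\le j\le n),\qquad u^i=\sigma(t_i)-\sigma(s_i)\quad(1\le i\le n).$$
Let $\bar u^i=\pm u^i$, with the sign chosen so that $\bar u^i_i\ge0$.

Join $\sigma(t_j)$ to $\sigma(s_{j+1})$ by a segment, and join $\sigma(s_i)$ to $\sigma(t_i)$ by a shortest path meeting the $i$-th half-space. By (10), the resulting tour gives
$$\rho(p,q)\le\sum_{j=0}^n\|g^j\|+\sum_{i=1}^nD_i\big(\bar u^i,K\log(2+k_i)\big).\tag{11}$$

### 4.3 Distances in horospherical products

The upper bound extends the path constructions of [Fer] and [Lev].

**Lemma 4.4.** *Every admissible distance satisfies $d\le\rho+M$.*

*Proof.* Number the factors so that a shortest tour passes in order through points $z^1,\dots,z^n$ with $z^i_i\ge H_i(p,q)$. Put $z^0=h(p)$ and $z^{n+1}=h(q)$. Let $V_i$ and $W_i$ be vertical geodesics through $p_i$ and $q_i$. Let $F_j$ be the flat given by $W_1,\dots,W_j,V_{j+1},\dots,V_n$, so that $p=F_0(z^0)$ and $q=F_n(z^{n+1})$.

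By (A3), $d(F_j(z^j),F_j(z^{j+1}))\le\|z^{j+1}-z^j\|+C_0$. The points $F_{j-1}(z^j)$ and $F_j(z^j)$ differ only in the $j$-th coordinate, and there by at most $4\delta$ (Lemma 2.2). Conclude with (A1) and the triangle inequality. ∎

**Proposition 4.5.**

1. *For every absolute norm $N$, we have $\rho\le d_N+M(1+\Phi_N(d_N))$.*
2. *If $d$ is admissible for a flexible norm, then $\rho\le d+M$.*

*Proof.* 1. Let $p\ne q$. Let $\gamma:[0,L]\to Z$ join $p$ to $q$, parametrised by arclength, with $L\le\min(d_N(p,q)+1,2d_N(p,q))$. Subdivide each $\gamma_i$ into arcs of length $1$ in $X_i$, followed by a last arc of length less than $1$. Apply Proposition 4.3 with $B=1$.

The path $\gamma_i$ has length exactly $k_i$ on $[s_i,t_i]$. Thus $0\le\bar u^i_i\le k_i$, and (6) gives $N(\bar u^i[i,k_i])\le t_i-s_i\le L$. By (8) and the definition of $\Phi_N$,
$$D_i\big(\bar u^i,K\log(2+k_i)\big)\le t_i-s_i+K\Phi_N(L/K)+M.$$
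We also have $\|g^j\|\le s_{j+1}-t_j$. So (11) yields $\rho(p,q)\le L+nK\Phi_N(L/K)+M$. This suffices, since $L/K\le d_N(p,q)$.

2\. Take $\gamma$ parametrised by arclength with $L\le d(p,q)+1$, and subdivide at integer times. By (A1), Proposition 4.3 applies with $B=2C_0$. Now $k_i=t_i-s_i$, and (A2) gives $\|u^i\|\le k_i+C_0$. Apply (8) with $r=k_i+C_0$, and then flexibility with $T=r/K$. We get
$$D_i\big(\bar u^i,K\log(2+k_i)\big)\le t_i-s_i+M.$$
Since $\|g^j\|\le s_{j+1}-t_j+C_0$, inequality (11) yields $\rho(p,q)\le L+M$. ∎

Together with Lemmas 3.2 and 4.4, this proves the first assertions of Theorems A and C.

### 4.4 Optimality

Here all factors are hyperbolic planes, so $Z=\mathbb R^n\rtimes E$. Let $\varepsilon^i$ be the $i$-th basis vector of $\mathbb R^n$. Given $u\in E$ with $u_i\ge0$, and $b\ge0$, consider the path
$$\gamma(t)=(tb\,\varepsilon^i,\ tu),\qquad t\in[0,1],$$
with endpoints $p$ and $q$. By (2) and (7), $e^{H_i(p,q)}\ge\max(b,e^{u_i})\ge(1+u_i+b)/2$. Every tour meets the $i$-th half-space, so
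$$\rho(p,q)\ge D_i(u,\log(1+u_i+b))-M.\tag{12}$$

*End of the proof of Theorem A.* Given $0\le u_i\le r$, take $b=r-u_i$. The speed of $\gamma_i$ is at most $b+u_i=r$, and for $j\ne i$ the speed of $\gamma_j$ is $|u_j|$. Hence $d_N(p,q)\le N(u[i,r])$. Subtract this from (12) and take the supremum defining $\Phi_N(R)$. ∎

*End of the proof of Theorem C.* Let $d$ be given by the left-invariant Finsler metric
$$\max\big(\|dv\|,\ e^{-v_1}|dx_1|,\dots,e^{-v_n}|dx_n|\big).$$
It satisfies (A1) and (A2) by Section 3.2, and its flats are isometrically embedded. So it is admissible. Given $u_i\geq 0$ and $\|u\|\le T$, take $b=T$. Then $d(p,q)\le T$, while (12) gives $\rho(p,q)\ge D_i(u,\log(1+T))-M$. So if $\rho-d$ is bounded, the norm is flexible. ∎

### 4.5 Left-invariant distances

For a non-split metric, the length-preserving lift of a path in $E$ drifts in the groups $U_i$, and straight lines in a flat may be too long by a linear amount. We will cancel the drift in $U_i$ at the moment when the $i$-th height is largest. This has bounded cost if that maximum is sharp enough. The next lemma creates sharp maxima in all coordinates at once, by a perturbation in the spirit of Ekeland's variational principle [Eke].

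**Lemma 4.6.** *Let $\|\cdot\|$ be power-smooth and let $K>0$. There is $M$ such that for every $u\in E$ with $L=\|u\|>0$, some piecewise smooth path $\sigma:[0,L]\to E$ from $0$ to $u$ has the following properties.*

1. *Its speed is at most $M$, and its length is at most $L+M$.*
2. *For each $i$ and each $I\in\{[0,L/2],[L/2,L]\}$, there is $\tau\in I$ such that*
$$\sigma_i(t)\le\sigma_i(\tau)-K\log(1+|t-\tau|)\qquad\text{for all }t\in I.$$

*Proof.* The function $\lambda(s,t)=\log(1+|s-t|)$ is a distance on $\mathbb R$. Number the pairs $(i,I)$ from $1$ to $2n$. Put $\Lambda=\max_{i,j}|\omega^i_j|$, and define by downward induction
$$K_k=K+2\Lambda\sum_{m>k}K_m\qquad(1\le k\le2n).$$

Start with $\sigma^0(t)=tu/L$. At step $k$, let $(i,I)$ be the $k$-th pair, and let $b\in\{0,L\}$ be the endpoint of $[0,L]$ lying in $I$. Choose $\tau_k\in I$ maximising $\sigma^{k-1}_i(t)+K_k\lambda(t,b)$ over $I$, and set
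$$\psi_k(t)=\max\big(0,\lambda(\tau_k,b)-\lambda(\tau_k,t)\big),\qquad\sigma^k=\sigma^{k-1}+2K_k\psi_k\,\omega^i.$$
Since $b$ is an endpoint nearest to $\tau_k$, the function $\psi_k$ vanishes at $0$ and at $L$.

For $t\in I$, the choice of $\tau_k$ gives
$$\sigma^k_i(t)-\sigma^k_i(\tau_k)\le K_k\big(\lambda(\tau_k,b)-\lambda(t,b)\big)-2K_k\min\big(\lambda(\tau_k,b),\lambda(\tau_k,t)\big).$$
Whichever term realises the minimum, the triangle inequality bounds the right side by $-K_k\lambda(\tau_k,t)$.

Each $\psi_m$ is $1$-Lipschitz for $\lambda$. A later step $m$ therefore changes this difference of heights by at most $2\Lambda K_m\lambda(\tau_k,t)$. By the definition of $K_k$, the path $\sigma=\sigma^{2n}$ has property 2.

Now put $v=u/L$ and $\phi(t)=\sigma(t)-tv$. Then $\phi(0)=\phi(L)=0$ and
$$\|\phi'(t)\|\le M\sum_k(1+|t-\tau_k|)^{-1}.$$
This bounds the speed, and it gives $\int_0^L\|\phi'\|^{1+\alpha}\le M$. Let $f$ be a linear form of norm one with $f(v)=1$. By (4),
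$$\|v+y\|\le2+C\|y\|^{1+\alpha}-\|v-y\|\le1+f(y)+C\|y\|^{1+\alpha}.$$
Take $y=\phi'(t)$ and integrate. The linear term has integral zero, so $l(\sigma)\le L+M$. ∎

*Proof of Theorem D.* We first prove (A3). By left invariance, it suffices to join the identity to $(1,u)$ at cost $\|u\|+M$, for every nonzero $u\in E$.

Choose $\mu>0$ such that the operator norm of $e^{-sA_i}$ is at most $Me^{-\mu s}$ for all $i$ and all $s\ge0$. Let $\sigma$ be given by Lemma 4.6 with $K=2/\mu$. Let $m_i$ be the maximum of $\sigma_i$, attained at a time $\theta_i$. Property 2, applied on both halves, gives
$$\int_0^Le^{-\mu(m_i-\sigma_i(t))}\,dt\le2\int_{\mathbb R}\frac{dt}{(1+|t|)^2}=4.\tag{13}$$

By the definition of the quotient norm, there is a step function $\xi=(\xi_i)$, with values in the Lie algebra of $\prod U_i$ and bounded by $M$, such that $\int_0^L|(\xi,\sigma')|\le l(\sigma)+1$. Let $c(t)=(x(t),\sigma(t))$ be the path in $G$ starting at the identity with $c^{-1}c'=(\xi,\sigma')$. Its length is at most $L+M$, and $x_i^{-1}x_i'=e^{\sigma_iA_i}\xi_i$.

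The path $y_i(t)=e^{-m_iA_i}x_i(t)$ in $U_i$ satisfies $y_i^{-1}y_i'=e^{-(m_i-\sigma_i)A_i}\xi_i$. By (13) it has bounded length for a fixed left-invariant metric on $U_i$. So it stays in a compact set independent of $u$.

We now modify $c$. At time $\theta_i$, let the $i$-th component jump from $x_i(\theta_i)$ to $x_i(L)^{-1}x_i(\theta_i)$, and then follow $x_i(L)^{-1}x_i(t)$. Jumps occurring at the same time are performed one after another. The new path goes from the identity to $(1,u)$.

Between jumps the new path is a left translate of $c$, so its continuous pieces have total length at most $L+M$. The groups $U_j$ commute with one another and $\sigma_i(\theta_i)=m_i$. Hence the $i$-th jump is right multiplication by
$$y_i(\theta_i)^{-1}\,y_i(L)^{-1}\,y_i(\theta_i),$$
which lies in a fixed compact set. There are $n$ jumps, so (A3) holds and $d$ is admissible.

Lemma 4.1 and Theorem C now give $|d-\rho|\le M$. The half-spaces defining $\rho$ do not depend on $d$. So $\|\cdot\|'\le\lambda\|\cdot\|$ implies $\rho'\le\lambda\rho$, and hence $d'\le\lambda d+O(1)$. In particular, equal norms give distances with bounded difference. The converse follows from (A2) and (A3), applied to the identity and $(1,tu)$ as $t\to\infty$. ∎

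## 5 Shapes of geodesics and visual boundary

Throughout this section, $d$ is admissible for a power-smooth norm. For a geodesic $\gamma$ we write $\sigma=h\circ\gamma$.

### 5.1 Geodesic segments

By (A2), the following statement implies Theorem E.

**Theorem 5.1.** *For every geodesic $\gamma:[0,L]\to Z$ there are times $0=s_0\le s_1\le\dots\le s_{n+1}=L$ and linear forms $f_0,\dots,f_n$ of norm one on $E$ such that*
$$f_j(\sigma(t)-\sigma(s))\ge t-s-M\qquad\text{for }s_j\le s\le t\le s_{j+1}.$$

*Proof.* Apply Proposition 4.3 with the subdivision at integer times, so that $k_i=t_i-s_i$. Put
$$y^i=K\log(2+k_i)\,\omega^i,\qquad z^i=\sigma(s_i)+\tfrac12u^i+y^i,\qquad T_i=\max\big(\|u^i\|,1+\tfrac12k_i\big),$$
and let $z^0=\sigma(0)$ and $z^{n+1}=\sigma(L)$. By (10), $z^i$ lies in the $i$-th half-space for $1\le i\le n$.

Let $P$ be the broken line with vertices $z^0,\sigma(s_1),z^1,\sigma(t_1),\sigma(s_2),\dots,\sigma(t_n),z^{n+1}$. By (5), its two edges at $z^i$ have total length at most $T_i+M$. Using Lemma 4.4 for the first inequality, we obtain
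$$L-M\le\sum_{j=0}^n\|z^{j+1}-z^j\|\le l(P)\le\sum_{j=0}^n\|g^j\|+\sum_{i=1}^nT_i+M.$$
On the other hand, $\|g^j\|\le s_{j+1}-t_j+C_0$ and $T_i\le k_i+C_0$, and these upper bounds add up to $L+(2n+1)C_0$. So all of these inequalities are equalities up to a bounded error. In particular
$$\|g^j\|\ge s_{j+1}-t_j-M,\qquad\|u^i\|\ge k_i-M.\tag{14}$$
For the second inequality, note that $T_i=1+k_i/2$ forces $k_i$ to be bounded.

Choose $f_j$ of norm one with $f_j(z^{j+1}-z^j)=\|z^{j+1}-z^j\|$, and put $\Delta_j(x)=\|x\|-f_j(x)\ge0$. Sum $\Delta_j$ over the edges of $P$ between $z^j$ and $z^{j+1}$, and then sum over $j$. The result is $l(P)-\sum\|z^{j+1}-z^j\|$, which is at most $M$. Hence $\Delta_j(g^j)\le M$. For $j\ge1$ we also get $\Delta_j(x)\le M$, where $x=u^j/2-y^j$.

We claim that $\Delta_j(u^j)\le M$. This is clear if $k_j$ is bounded. If $k_j$ is large enough, (14) gives $\|x\|\ge k_j/4$, and then (4) gives
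$$\Delta_j(u^j/2)\le\Delta_j(x+y^j)+\Delta_j(x-y^j)\le2\Delta_j(x)+C\frac{\|y^j\|^{1+\alpha}}{\|x\|^\alpha}\le M.$$

With the convention $u^0=0$, it follows from (14) that
$$f_j(\sigma(s_{j+1})-\sigma(s_j))=f_j(u^j)+f_j(g^j)\ge s_{j+1}-s_j-M.$$
The estimate on a subinterval $[s,t]$ follows by applying (A2) to $[s_j,s]$ and $[t,s_{j+1}]$. ∎

**Remark 5.2.** Suppose $\dim E=1$. On each arc, every $\sigma_i$ is then within a bounded distance of an affine function, whose slope has a fixed nonzero absolute value. Lemmas 2.3 and 2.2(2) show that the arc stays at bounded distance from a flat, which here is a vertical line. For $n=2$ we recover three vertical pieces, as in [Fer].

### 5.2 Geodesic rays

We now make the assumptions of Theorem F. They hold for $d_{\ell^s}$ with $1<s<\infty$ and proper factors, and for all left-invariant Riemannian distances on Sol-type groups.

**Lemma 5.3.** *Let $v\in E$ be a unit vector, let $f$ be a linear form of norm one with $f(v)=1$, and let $C'\ge0$. There is a function $\eta$, with $\eta(t)/t\to0$ as $t\to\infty$, that has the following property.*

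*Let $\gamma:[0,L]\to Z$ be a geodesic such that*
$$f(\sigma(t)-\sigma(s))\ge t-s-C'\qquad\text{for all }s\le t.\tag{15}$$
*Let $F=(V_i)$ be a flat such that $V_i$ contains $\gamma_i(0)$ if $v_i\ge0$, and contains $\gamma_i(L)$ if $v_i<0$. Then $d_{\max}\big(\gamma(t),F(\sigma(0)+tv)\big)\le\eta(t)$ for all $t\in[0,L]$.*

*Proof.* All error terms below are uniform in $\gamma$ and $L$. By strict convexity, $v$ is the only point of the unit ball at which $f=1$. By compactness, (15) and (A2) therefore imply
$$\sigma(s+r)-\sigma(s)=rv+o(r).\tag{16}$$

If $v_i\ge0$, then $\sigma_i\le\sigma_i(t)+o(t)$ on $[0,t]$. Lemma 2.3, applied with unit time steps, gives $H(\gamma_i(t),\gamma_i(0))\le\sigma_i(t)+o(t)$.

If $v_i<0$, then $\sigma_i(t+k)\le\sigma_i(t)+kv_i/2+O(1)$. The sum in Lemma 2.3 is then dominated by a geometric series, so $H(\gamma_i(t),\gamma_i(L))\le\sigma_i(t)+O(1)$.

In both cases Lemma 2.2(2) gives $d_i(\gamma_i(t),V_i(\sigma_i(t)))=o(t)$. We conclude by (16). ∎

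### 5.3 The visual boundary

*Proof of Theorem F.* A *flat ray* is a path $t\mapsto F(w+tv)$, where $F=(V_i)$ is a flat and $\|v\|=1$. Its *label* consists of $v$ and the points $V_i(-\infty)$ for $v_i<0$. These points differ from $a_i$, because the height tends to $+\infty$ along rays towards $a_i$.

*Two flat rays are sublinearly close if and only if they have the same label.* By (A2), closeness forces the vectors $v$ to agree. When they agree, the components with $v_i\ge0$ stay at bounded distance, by Lemma 2.2(1) if $v_i>0$ and trivially if $v_i=0$. The other components are geodesic rays in a hyperbolic space. They stay at bounded distance if their endpoints agree, and they diverge linearly otherwise.

*Every label occurs.* Let $c$ be a ray in $X_i$ towards a point $\xi\ne a_i$. Then $h_i(c(t))=-t+O(1)$, so $H(c(s),c(k))\le h_i(c(s))+O(1)$ for $s\le k$. By Lemma 2.2(2), a vertical geodesic through $c(k)$ passes uniformly close to every $c(s)$ with $s\le k$. By the Arzelà–Ascoli theorem, a subsequence of these geodesics converges to a vertical geodesic with lower endpoint $\xi$.

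*Every geodesic ray $\gamma$ is sublinearly close to a flat ray.* Apply Theorem 5.1 to $\gamma|_{[0,k]}$. Pass to a subsequence along which each time $s_j$ converges in $[0,\infty]$ and each form $f_j$ converges. Let $j$ be the last index for which $s_j$ has a finite limit, and let $f=\lim f_j$. Then (15) holds on a terminal subray. After increasing $C'$, it holds on the whole ray.

Let $v$ be the unit vector with $f(v)=1$. Apply Lemma 5.3 to $\gamma|_{[0,k]}$, with flats $F_k$ chosen as in that lemma. The estimate at $t=0$ shows that the points $F_k(\sigma(0))$ stay bounded. So a subsequence of the $F_k$ converges to a flat $F$, and $d_{\max}(\gamma(t),F(\sigma(0)+tv))\le\eta(t)$ for all $t$.

*Every flat ray is sublinearly close to a geodesic ray from $o$.* Without changing the label, we may assume that $w=h(o)$ and that $V_i$ contains $o_i$ whenever $v_i\ge0$. The space $Z$ is a proper length space, so there is a geodesic $\gamma^k$ from $o$ to $F(w+kv)$. By (A2) and (A3), its length is $k+O(1)$.

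Choose $f$ of norm one with $f(v)=1$. The total increase of $f\circ h$ along $\gamma^k$ is $k$. By (A2), inequality (15) therefore holds with $C'$ independent of $k$. Lemma 5.3 applies to all the $\gamma^k$, with the same flat $F$ and the same function $\eta$. A subsequence of the $\gamma^k$ converges to the required ray.

These four statements identify $\partial_oZ$ with the set of labels. ∎

**Example 5.4.** In higher rank, geodesic rays need not stay at bounded distance from flats. Let $G=\mathbb R^3\rtimes E_0$ be the product of three hyperbolic planes, and let $v=(0,1,-1)$. Choose a scalar product on the Lie algebra for which $(\varepsilon^1,v)$ is a unit vector orthogonal to $\mathbb R^3$. Then $\|v\|=1$, so the one-parameter subgroup $t\mapsto(t\varepsilon^1,tv)$ is a geodesic line. Its first component runs along a horocycle, so it leaves every bounded neighbourhood of every flat.
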